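\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\lam}{\lambda}
\newcommand{\bl}{{\boldsymbol\lambda}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\sZ}{{}^*\Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title[Linear equations in finite sets]
  {Linear equations in finite sets,\\ local fields, and the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

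\begin{document}
\baselineskip=16pt

\begin{abstract}
We show that a homogeneous linear equation in $k\ge3$ variables with non-zero
complex coefficients has at most $(\gamma+o(1))n^{k-1}$ solutions in an
$n$-element set, where the sharp constant $\gamma$ is the maximum in a
continuous problem on products of local fields. The equations with $\gamma$
at least a given number form a finite union of translates of subtori. For the
equations $a\pm b=\lam c$ we answer a question of Lev and Pinchasi: among all
positive $\lam\ne1$, the constant is largest for the golden ratio and its
inverse. It exceeds $0.522$ for these two numbers, and is at most $0.5$ for
all others. Moreover, it equals $0.2$ for all but finitely many $\lam$ whose
square and cube are irrational.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

A set of $n$ real numbers contains at most $(3/4+o(1))n^2$ solutions of
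$a+b=c$, and an arithmetic progression centered at $0$ contains that many.
This is a case of the rearrangement inequalities of Hardy--Littlewood,
Gabriel, and Lev; see \cite{HLP,L}. For $a+b=2c$ the constant drops to $1/2$,
and Lev and Pinchasi \cite{LP} showed that it is also $1/2$ for $a-b=2c$.
They asked for the largest number of solutions of $a\pm b=\lam c$ for each
fixed real $\lam>0$, and for the maximum over all such $\lam\ne1$. We will
see that this maximum is attained not at $\lam=2$, but at the golden ratio or
its inverse. We deduce this from a principle valid for every linear equation.

Fix $k\ge3$. For $\bl=(\lam_1,\dots,\lam_k)\in(\C^\times)^k$ and a finite set
$A\subset\C$, let $T_\bl(A)$ be the number of solutions of
$\lam_1a_1+\dots+\lam_ka_k=0$ with $a_1,\dots,a_k\in A$, and put
\begin{equation}\label{e:gamma}
  \gamma(\bl):=\limsup_{n\to\infty}\ \max_{|A|=n}\frac{T_\bl(A)}{n^{k-1}}.
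\end{equation}
If a subfield $K\subset\C$ contains the coefficients, then a suitable
$K$-linear map $\C\to K$ is injective on $A$, and takes solutions to
solutions. Thus, for real coefficients it suffices to consider real sets, and
for rational coefficients, sets of integers.

For integer coefficients, Aaronson \cite{A} found the infimum of $\gamma$ for
each $k$; it is $1/12$ for $k=3$. Korsky \cite{K} gave upper bounds for
translation-invariant equations in three variables. The work closest to ours
is that of Ran\dj elovi\'c, Shao, Xu, Zhang, and Zhou \cite{R}. For $k=3$ and
integer coefficients, they used arithmetic regularity to show that $\gamma$
is approached by sets that meet every residue class to some modulus in a
centered progression. They also proved that $\gamma(1,1,a)\to1/5$ as the
integer $a$ grows.

To state our first result, normalize the equation so that $\lam_1=1$, and let
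$\Gamma$ be the multiplicative group generated by the coefficients. Given a
number field $F\subset\C$, put $H:=\Gamma\cap F$. Let $S$ be the finite set
consisting of the archimedean places of $F$ and the places $v$ with
$|h|_v\ne1$ for some $h\in H$, and let
  $$ V:=\prod_{v\in S}F_v $$
be the product of the corresponding completions. We denote Haar measure on
$V$ by $|\cdot|$. By the product formula, multiplication by any $h\in H$
preserves it. For measurable $X_1,\dots,X_k\subset V$, write
  $$ T(X_1,\dots,X_k):=(1_{X_1}*\dots*1_{X_k})(0) $$
for the measure of the set of solutions of $x_1+\dots+x_k=0$ with
$x_i\in X_i$; here any $k-1$ of the variables can serve as coordinates.

A \emph{body} over $F$ is a family $E=(E_t)_{t\in\Gamma}$ of measurable
subsets of $V$ with $E_{ht}=hE_t$ for all $h\in H$ and $t\in\Gamma$; null
sets are disregarded throughout. We let
  $$ |E|:=\sum_{t\in\Gamma/H}|E_t|,\qquad
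     T(E):=\sum_{t\in\Gamma/H}T(E_{\lam_1t},\dots,E_{\lam_kt}), $$
and require that $|E|<\infty$. If $F$ contains all the coefficients, then a
body is just one set $E\subset V$, and $T(E)=T(\lam_1E,\dots,\lam_kE)$.
Smaller fields account for sets composed of several incommensurable parts.

\begin{theorem}\label{t:main}
For every $\bl\in(\C^\times)^k$ with $\lam_1=1$, the upper limit in
\eqref{e:gamma} is a limit, and
  $$ \gamma(\bl)=\max\{T(E)\colon |E|=1\}, $$
where $E$ runs over the bodies over all number fields. The maximum is
attained over a field $F$ which is generated by $\Gamma\cap F$.
\end{theorem}

Only finitely many fields satisfy the last condition. For rational
coefficients the only one is $\Q$. If also $k=3$, then the formula, with a
supremum in place of the maximum, is a reformulation of the main theorem of
\cite{R}.

Our second result describes how $\gamma$ depends on the equation. By a
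\emph{subtorus} we mean a connected algebraic subgroup of $(\C^\times)^k$.

\begin{theorem}\label{t:tori}
For every real $\theta$, the set
$\{\bl\in(\C^\times)^k\colon\gamma(\bl)\ge\theta\}$ is a finite union of
translates of subtori by points with algebraic coordinates.
\end{theorem}

\begin{corollary}\label{c:spectrum}
For each $k\ge3$, the set of values of $\gamma$ on $(\C^\times)^k$ is closed,
and contains no infinite strictly increasing sequence.
\end{corollary}

Thus, there is a gap immediately below every value of $\gamma$. This appears
to be new even for integer equations in three variables.

We now return to $a\pm b=\lam c$. Write
$\gamma_\pm(\lam):=\gamma(1,\pm1,-\lam)$; the statements below hold for
either choice of the sign. Let $\phi:=(1+\sqrt5)/2$ and
$D:=\diag(\phi,\phi^{-1})$, and define
  $$ \kappa:=\sup_{E\subset\R^2,\ |E|=1}
                      \big|\{(x,y)\in E\times E\colon x+y\in DE\}\big|. $$

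\begin{theorem}\label{t:golden}
For $\lam\in\C^\times$ we have $\gamma_\pm(\lam)\le1/2$, unless $\lam$ is a
root of one of the six polynomials $x^2\pm1$, $x^2\pm x\pm1$. For these
twelve roots,
  $$ \gamma_\pm(\lam)=\begin{cases}
       3/4 &\text{if }\lam=\pm1,\\
       1-3\sqrt3/(4\pi)=0.5865\ldots &\text{if }\lam\notin\R,\\
       \kappa &\text{if }\lam=\pm\phi^{\pm1}.
     \end{cases} $$
The supremum defining $\kappa$ is attained, and $0.522<\kappa<0.587$.
\end{theorem}

The bound $1/2$ is sharp, as $\lam=2$ shows. It is also uniform in $\lam$,
and it holds for sparse sets in groups of prime order. (Cyclic groups are the
subject of another question in \cite{LP}; the equation $a+b=2c$ modulo a
prime was treated by Green and Sisask \cite{GS}.)

\begin{corollary}\label{c:uniform}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $A$
be a finite subset of $\C$, or a subset of a prime field $\F_p$ with
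$|A|\le\delta p$, and suppose that $|A|\ge1/\delta$. If a non-zero element
$\lam$ of the field is not a root of any of the six polynomials above, then
$a\pm b=\lam c$ has at most $(1/2+\eps)|A|^2$ solutions in $A$.
\end{corollary}

Consequently, the largest number of solutions of $a\pm b=\lam c$, over all
$n$-element real sets and all positive $\lam\ne1$, is $(\kappa+o(1))n^2$. For
large $n$ it can be attained only at $\lam=\phi$ or $\lam=1/\phi$.

\begin{example}
Let $A$ consist of those $\alpha\in\Z[\phi]$ for which both $\alpha$ and its
conjugate $\alpha'$ lie in $[-R,R]$. Since $\phi$ is a unit, any $a,b\in A$
give $c=(a\pm b)/\phi\in\Z[\phi]$. We have $c\in A$ exactly when
$|a\pm b|\le\phi R$ and $|a'\pm b'|\le R/\phi$. As $R\to\infty$, the
proportion of such pairs tends to
  $$ \Big(\phi-\frac{\phi^2}4\Big)\Big(\frac1\phi-\frac1{4\phi^2}\Big)
                              =\frac{17}{16}-\frac{\sqrt5}4=0.5034\ldots $$
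\end{example}

For most $\lam$ we can evaluate the constant.

\begin{theorem}\label{t:fifth}
We have $\gamma_\pm(\lam)\ge1/5$ for all $\lam\in\C^\times$, and for every
$\eps>0$ only finitely many $\lam$ satisfy $\gamma_\pm(\lam)\ge1/5+\eps$. The
equality $\gamma_\pm(\lam)=1/5$ holds
\begin{itemize}
\item[(i)] if $\lam$ is transcendental, or algebraic of degree at least $13$;
\item[(ii)] for all but finitely many $\lam$ with $\lam^2,\lam^3\notin\Q$.
\end{itemize}
\end{theorem}

Neither restriction in (ii) can be dropped. We do not list the exceptions in
(ii), nor do we know $\kappa$ in closed form. For those $\lam$ where Theorems
\ref{t:golden} and \ref{t:fifth} give no value, our answer is only the
variational one of Theorem \ref{t:main}.

Section \ref{s:prep} contains the rearrangement inequality on which the
argument rests. The four theorems are proved, in their order, in Sections
\ref{s:main}--\ref{s:fifth}.

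\section{The proofs: preparations}\label{s:prep}

Let $V$ be a finite product of local fields. For non-negative integrable
functions $f_1,\dots,f_k$ on $V$, define
  $$ \Phi(f_1,\dots,f_k):=\int_{x_1+\dots+x_k=0}\
                           \min_{1\le i\le k}\ \prod_{j\ne i}f_j(x_j). $$
The functional $\Phi$ encodes the fact that any $k-1$ variables determine a
solution. It is symmetric, and it reduces to $T$ on indicator functions. It
is superadditive, because its integrand is:
\begin{equation}\label{e:super}
  \Phi\Big(\sum_sf_1^{(s)},\dots,\sum_sf_k^{(s)}\Big)
                            \ge\sum_s\Phi(f_1^{(s)},\dots,f_k^{(s)}).
\end{equation}
As a function of $f_1(x_1)$, the integrand is Lipschitz with constant
$f_2(x_2)\cdots f_{k-1}(x_{k-1})$. Hence
\begin{equation}\label{e:lip}
  |\Phi(f_1,f_2,\dots,f_k)-\Phi(\tilde f_1,f_2,\dots,f_k)|
                  \le\|f_1-\tilde f_1\|_1\|f_2\|_1\cdots\|f_{k-1}\|_1.
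\end{equation}

We use two classical results. First, no antichain in a product of finite
chains is larger than the middle level \cite{BTK}. Second, for sets of finite
measure in $\R^d$, the quantity $T(X_1,\dots,X_k)$ does not decrease if each
set is replaced by the centered ball of the same volume \cite{BLL}. The use
of antichains to count solutions of equations goes back to Erd\H os's work on
the Littlewood--Offord problem; see \cite{MWW} for applications to
rearrangements.

\begin{lemma}\label{l:balls}
Let $f_1,\dots,f_k\ge0$ be integrable on $\R^d$, and let $B_i$ be the
centered ball of volume $\int f_i$. Then
$\Phi(f_1,\dots,f_k)\le T(B_1,\dots,B_k)$.
\end{lemma}

\begin{proof}
Suppose first that $d=1$. By \eqref{e:lip}, we can assume that all $f_i$ are
continuous and positive on a compact interval $I$, and vanish outside it.
Choose $\theta_1,\dots,\theta_k$ independently and uniformly from $[0,1)$,
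and for large $n$ let
  $$ C_i:=\Big\{x\in I\colon n\int_{-\infty}^xf_i\in\theta_i+\Z\Big\}. $$
Then $|C_i|=n\int f_i+O(1)$. The expected number of points of
$C:=C_1\times\dots\times C_k$ in a measurable set $\Omega$ is
$n^k\int_\Omega\prod_if_i(x_i)$.

Fix $\delta\in(0,1)$. By uniform continuity, if $n$ is large, then any two
elements $x<x'$ of $C_i$ satisfy $x'-x\ge(1-\delta)/(nf_i(x'))$. Take
  $$ \Omega:=\Big\{x\in I^k\colon
         0\le x_1+\dots+x_k<\frac{1-\delta}{n\max_if_i(x_i)}\Big\}. $$
If $x,x'\in C\cap\Omega$ are distinct and $x\le x'$ coordinatewise, then for
some $i$ we have $\sum_jx_j'\ge x_i'-x_i\ge(1-\delta)/(nf_i(x_i'))$, contrary
to $x'\in\Omega$. So $C\cap\Omega$ is an antichain in $C$. The middle level of
$C$ has $(T(B_1,\dots,B_k)+o(1))n^{k-1}$ elements, whence
  $$ n\int_\Omega\prod_if_i(x_i)\le T(B_1,\dots,B_k)+o(1). $$
Substitute $x_k=s/n-x_1-\dots-x_{k-1}$. By Fatou's lemma, the lower limit of
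the left-hand side is at least $(1-\delta)\Phi(f_1,\dots,f_k)$. Letting
$\delta\to0$ settles the case $d=1$.

For $d>1$, apply this case on the lines parallel to the first axis. We get
$\Phi(f_1,\dots,f_k)\le T(X_1,\dots,X_k)$, where $X_i$ meets each such line
in a centered interval whose length is the integral of $f_i$ over the line.
As $|X_i|=\int f_i$, it remains to invoke \cite{BLL}.
\end{proof}

Suppose that $V=U\times W$ as a topological group, with $U=\R^d$. Given
$f\ge0$ on $V$, let $f^U\subset V$ be the set whose section over each
$w\in W$ is the centered ball of volume $\int_Uf(u,w)\,du$. Then
$|f^U|=\int f$, and Lemma \ref{l:balls} applied to the sections gives
\begin{equation}\label{e:sym}
  \Phi(f_1,\dots,f_k)\le T(f_1^U,\dots,f_k^U).
\end{equation}
Next, given $X_i\subset V$, let $f_i(u)$ be the measure of
$\{w\colon(u,w)\in X_i\}$. Estimating trivially in $W$, we get
$T(X_1,\dots,X_k)\le\Phi(f_1,\dots,f_k)$. Therefore
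\begin{equation}\label{e:proj}
  T(X_1,\dots,X_k)\le T(B_1,\dots,B_k),
\end{equation}
where $B_i$ is the centered ball in $U$ of volume $|X_i|$.

Now let $F,H$, and $V$ be as in the definition of a body. We call a non-empty
product $U$ of archimedean factors of $V$ \emph{admissible} if every $h\in H$
acts on $U$ as a similarity. A single archimedean factor is always
admissible. For admissible $U$, the operation $f\mapsto f^U$ commutes with
the action of $H$, and \eqref{e:sym} yields

\begin{lemma}\label{l:weights}
Let $(f_t)_{t\in\Gamma}$ be non-negative measurable functions on $V$ such
that $f_{ht}(hx)=f_t(x)$ for $h\in H$, and
$\sum_{t\in\Gamma/H}\int f_t<\infty$. If $U$ is admissible, then the sets
$E_t:=f_t^U$ form a body with
  $$ |E|=\sum_{t\in\Gamma/H}\int f_t \quad\text{and}\quad
     T(E)\ge\sum_{t\in\Gamma/H}\Phi(f_{\lam_1t},\dots,f_{\lam_kt}). $$
\end{lemma}

We record some values of the right-hand side of \eqref{e:proj} for $k=3$. For
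intervals of lengths $x,x,z$ it is
  $$ g(x,z):=xz-\tfrac14z^2+\big(\tfrac12z-x\big)_+^2, $$
where $y_+:=\max\{y,0\}$; this is $G(x,x,z)$ in the notation of \cite{LP}.
Note that $g(x,z)\le xz$. For three balls of volume $1$ in dimensions $1,2$,
and $3$, the values are $3/4$, $1-3\sqrt3/(4\pi)$, and $15/32$, respectively.
Two discs of radius $1$ with centers at distance $s\le2$ overlap in the area
$\pi\omega(s)$, where $\omega(s)=1-\frac4\pi\int_0^{s/2}\sqrt{1-t^2}\,dt$.
From $\sqrt{1-t^2}\le1-t^2/2$ and the convexity of $\omega$,
\begin{equation}\label{e:omega}
  1-\frac{2s}\pi+\frac{s^3}{12\pi}\le\omega(s)\le1-\frac s2.
\end{equation}

The last lemma of this section is needed only for Theorem \ref{t:fifth}. For
finitely supported sequences on $\Z$, the inequality was proved in \cite{R}
by a different argument.

\begin{lemma}\label{l:chain}
Let $x_j\ge0$ be indexed by $\Z$, or by $\Z/m\Z$ with $m\ge4$, and suppose
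that $\sum x_j\le1$. Then $\Sigma:=\sum_jg(x_j,x_{j+1})\le1/5$. In the case
of $\Z$, equality implies that $(x_j,x_{j+1})=(3/5,2/5)$ for some $j$.
\end{lemma}

\begin{proof}
Put $u_j:=\min\{x_j,2x_{j-1}\}$, so that
$g(x_j,x_{j+1})=x_ju_{j+1}-\frac14u_{j+1}^2$. We can assume that
$u:=u_0=\max_ju_j>0$. Since $u_j\le x_j$,
\begin{equation}\label{e:chain}
  \Sigma\le u-\sum_ju_j(u-u_{j+1})-\frac14\sum_ju_j^2.
\end{equation}
The numbers $w_j:=u_j/u$ lie in $[0,1]$, so
  $$ \sum_{j=0}^{n-1}w_j(1-w_{j+1})
      \ge\sum_{j=0}^{n-1}w_0\cdots w_j(1-w_{j+1})=1-w_1\cdots w_n. $$

In the case of $\Z$, letting $n\to\infty$ gives
$\Sigma\le u-\frac54u^2-\frac14\sum_{j\ne0}u_j^2\le\frac15$. Equality forces
$u=2/5$ and $u_j=0$ for $j\ne0$. Then $\Sigma=x_{-1}u-\frac14u^2$, so that
$x_{-1}=3/5$ and $x_0=2/5$.

If $m\ge5$, take $n=m-1$. As
$\frac14(w_1^2+\dots+w_4^2)\ge(w_1\cdots w_4)^{1/2}\ge w_1\cdots w_{m-1}$, we
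again get $\Sigma\le u-\frac54u^2\le\frac15$.

If $m=4$, write $b:=u_2$, $s:=u_1+u_3$, and $\sigma:=u+b+s\le1$. By
\eqref{e:chain},
\begin{align*}
  \Sigma &\le u(1-\sigma)+(u+b)s-\tfrac14(u^2+b^2)-\tfrac18s^2\\
         &=u-\tfrac54u^2+b(s-u)-\tfrac14b^2-\tfrac18s^2.
\end{align*}
If $s\le\frac32u$, then
$b(s-u)-\frac14b^2\le\frac13bs-\frac14b^2\le\frac19s^2$, and the second line
is at most $1/5$. Otherwise $u<\frac25\sigma$, and the first line is at most
  $$ \tfrac25\sigma(1-\sigma)+\tfrac14\sigma^2-\tfrac1{16}\sigma^2
       =\tfrac15-\tfrac15(1-\sigma)^2-\tfrac1{80}\sigma^2. $$
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

For $R>0$, let $\Delta_R\colon V\to V$ multiply the archimedean coordinates
by $R$ and fix the others. This map takes bodies to bodies and preserves the
ratio $T(E)/|E|^{k-1}$. Let $\gamma^*$ be the supremum of this ratio. It is
positive, since we can take $E_t$ to be a compact neighborhood of $0$ for $t$
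in the cosets $\lam_iH$, and empty otherwise.

We first pass from bodies to finite sets.

\begin{lemma}\label{l:lower}
Let $E$ be a body with $|E|=1$ over a field $F$ of degree $d$, and let
$\eps>0$. There are $c>0$ and, for all large real $R$, sets
$A=A(R)\subset\C$ with
  $$ |A|=(c+o(1))R^d\quad\text{and}\quad T_\bl(A)\ge(T(E)-\eps)|A|^{k-1}. $$
Moreover, $A$ has $O(R)$ elements in any arithmetic progression, uniformly in
the progression.
\end{lemma}

\begin{proof}
Call a subset of a power $V^l$ \emph{elementary} if it is a finite disjoint
union of products of a bounded convex set in the archimedean part and a
compact open set in the non-archimedean part. By \eqref{e:lip}, we can assume
that all $E_t$ are elementary, and are empty outside finitely many cosets of
$H$.

The ring $O_S\subset F$ of $S$-integers is dense in the non-archimedean part
of $V$. Those of its elements that fall into a given coset of an open
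subgroup $\prod_v\mathfrak p_v^{n_v}O_v$ form a coset of a fractional ideal.
This ideal is a lattice in the archimedean part $\R^d$, with covolume
inversely proportional to the measure of the subgroup. Consequently, there is
$c>0$ such that every elementary $\Omega\subset V^l$ satisfies
\begin{equation}\label{e:count}
  \#(O_S^l\cap\Delta_R\Omega)=(|\Omega|+o(1))(cR^d)^l.
\end{equation}

Put $A_t:=O_S\cap\Delta_RE_t\subset F$ and $A:=\bigcup_tt^{-1}A_t$. Since
$H\subset O_S^\times$, the set $t^{-1}A_t$ depends only on the coset $tH$.
For distinct cosets, the sets $t^{-1}F$ meet only in $0$. Thus
$|A|=(c+o(1))R^d$.

If $y_i\in A_{\lam_it}$ and $\sum y_i=0$, then the elements
$a_i:=y_i/(\lam_it)$ of $A$ solve our equation. Non-zero solutions arising
from distinct cosets $tH$ are distinct, as $\lam_ia_i\in t^{-1}F$. By
\eqref{e:count} with $l=k-1$, we obtain $(T(E)+o(1))(cR^d)^{k-1}$ solutions.

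Finally, each $A_t$ lies in a fixed lattice in $\R^d$, within distance $O(R)$
of the origin. Those of its elements that belong to one arithmetic
progression are collinear there, which proves the last assertion.
\end{proof}

Since adding elements to a set destroys no solutions, Lemma \ref{l:lower}
gives
\begin{equation}\label{e:lower}
  \gamma^*\le\liminf_{n\to\infty}\ \max_{|A|=n}\frac{T_\bl(A)}{n^{k-1}}
                                                          \le\gamma(\bl).
\end{equation}

For the converse we allow the equation and the field to vary, as this will be
needed later. Fix a non-principal ultrafilter $\mathcal U$ on the positive
integers. Let $A_n$ be finite subsets of fields $K_n$, with $|A_n|\to\infty$.
Suppose that either all $K_n=\C$, or $K_n=\F_{p_n}$ and $|A_n|/p_n\to0$. Let
$\bl^{(n)}\in(K_n^\times)^k$ have first coordinate $1$. The ultraproduct $\K$
of the $K_n$ is a field of characteristic $0$, and the vectors $\bl^{(n)}$
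define a vector $\bl\in(\K^\times)^k$. Let $\iota$ be any embedding of the
finitely generated field $\Q(\bl)$ into $\C$.

\begin{proposition}\label{p:limit}
There is an at most countable family of bodies $E^{(j)}$ for the coefficients
$\iota\bl$, each over a field generated by the corresponding group $H$, such
that
  $$ \sum_j|E^{(j)}|\le1\quad\text{and}\quad
     \lim_{\mathcal U}\frac{T_{\bl^{(n)}}(A_n)}{|A_n|^{k-1}}
                                                \le\sum_jT(E^{(j)}). $$
In particular, by \eqref{e:lower}, this limit is at most $\gamma(\iota\bl)$.
\end{proposition}

To deduce Theorem \ref{t:main}, apply the proposition to a constant sequence
of coefficients and to sets realizing the upper limit in \eqref{e:gamma}.
Together with \eqref{e:lower}, it gives
  $$ \gamma(\bl)\le\sum_jT(E^{(j)})\le\gamma^*\sum_j|E^{(j)}|^{k-1}
                                           \le\gamma^*\le\gamma(\bl). $$
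Equality thus holds here and in \eqref{e:lower}. As $k\ge3$, one of the
bodies has $|E^{(j)}|=1$ and $T(E^{(j)})=\gamma(\bl)$, as required.

The rest of the section is devoted to the proposition. The use of
ultraproducts follows \cite{H,BGT,T}. Claim \ref{m:split} is a limiting form
of the decomposition of Green and Sisask \cite[Proposition 3.2]{GS}, and
Aaronson \cite{A} studied how dilations link the parts of that decomposition.
Freiman's theorem was combined with continuous models in \cite{KP,CL}, to
estimate sums of algebraic dilates. In our setting, the functional $\Phi$
lets us discard all structure other than the image of the set in $V$, so no
regularity lemma is needed.

\begin{proof}[Proof of Proposition \ref{p:limit}]
An \emph{internal} set or map is an ultraproduct of sets or maps. Let
$A\subset\K$ be the ultraproduct of the $A_n$, and let $N:=|A|$, an infinite
hyperinteger. Constants implied by $O$, $\gg$, and $\asymp$ are standard, and
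$\st$ denotes the standard part.

We call a subset of $\K$ \emph{measurable} if it belongs to the
$\sigma$-algebra generated by the internal sets and lies in an internal set
of size $O(N)$. Let $\mu$ be the Loeb measure extending $X\mapsto\st(|X|/N)$.
For measurable $X_1,\dots,X_k$, let $\tau(X_1,\dots,X_k)$ be the Loeb measure,
normalized by $N^{k-1}$, of the set of solutions of $\sum x_i=0$ with
$x_i\in X_i$. Measurable sets can be approximated by internal ones from
inside and from outside, so
\begin{equation}\label{e:trivial}
  \tau(X_1,\dots,X_k)\le\prod_{j\ne i}\mu(X_j),\qquad 1\le i\le k.
\end{equation}
The limit to be estimated is $\tau(\lam_1A,\dots,\lam_kA)$.

For internal $P,Q\subset\K$ of size $\asymp N$, write $P\sim Q$ if
$|P+Q|=O(N)$, and call $P$ a \emph{block} if $P\sim P$. We use the following
standard facts. The first follows from the Pl\"unnecke--Ruzsa inequalities
and Ruzsa's covering lemma, and the second is the Balog--Szemer\'edi--Gowers
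theorem; see \cite{TV}. The third is due to Green and Ruzsa \cite{GR}.
\begin{itemize}
\item[(a)] The relation $\sim$ is transitive. If $P\sim Q$, then $Q$ is
  covered by finitely many translates of $P-P$. If $P$ is a block, then
  $Q\sim P$ for every internal $Q$ of size $\asymp N$ covered by finitely
  many translates of a finite sum $\pm P\pm\dots\pm P$.
\item[(b)] If $X,Y,Z$ are internal sets of size $O(N)$, and $\gg N^2$ pairs
  in $X\times Y$ have their sum in $Z$, then there are blocks $P\subset X$
  and $Q\subset Y$ with $P\sim Q$.
\item[(c)] If $P$ is a block, then $P+P-P-P$ contains a proper coset
  progression of finite rank and size $\gg N$.
\end{itemize}
The subgroup in (c) is trivial, by our assumptions on the fields $K_n$. We
refer to the equivalence classes of blocks simply as \emph{classes}. The
group $\K^\times$ acts on them by dilations. By (a), blocks from different
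classes meet in a null set.

For a measurable set $X$ and a class $\cP$, choose $P_1,P_2,\ldots\in\cP$ to
maximize the measure of $X^\cP:=X\cap\bigcup_jP_j$. Up to null sets, the sets
$X^\cP$ are uniquely determined and pairwise disjoint, and
$(tX)^{t\cP}=tX^\cP$. At most countably many of them have positive measure.
Removing these from $X$ leaves a remainder that meets every block in a null
set.

\begin{claim}\label{m:split}
We have $\tau(X_1,\dots,X_k)=\sum_\cP\tau(X_1^\cP,\dots,X_k^\cP)$.
\end{claim}

\begin{proof}
Split each $X_i$ into the parts $X_i^\cP$ and the remainder, and expand
$\tau$ by countable additivity. Consider a positive term
$\tau(Y_1,\dots,Y_k)$. By \eqref{e:trivial}, it stays positive when the $Y_i$
are replaced by suitable internal subsets. Fixing $x_4,\dots,x_k$ by the
pigeonhole principle and applying (b), we find equivalent blocks inside $Y_1$
and $Y_2$. Hence neither of these parts is a remainder, and both belong to
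the same class. The same applies to $Y_1$ and any other $Y_i$.
\end{proof}

Fix a class $\cP$. We introduce coordinates on it, reducing the rank as in
Bilu \cite{Bi}.

\begin{claim}\label{m:coord}
There are a standard $r\ge1$, infinite hyperintegers $N_1,\dots,N_r>0$, and
an internal homomorphism $\pi\colon\sZ^r\to\K$ with the following properties.
The map $\pi$ is injective on
$\Lambda:=\{x\in\sZ^r\colon x_i=O(N_i)\text{ for all }i\}$, and the set
$P:=\pi(B\cap\sZ^r)$, where $B:=\prod_i[-N_i,N_i]$, belongs to $\cP$.
\end{claim}

\begin{proof}
Consider internal symmetric convex bodies $B\subset{}^*\R^r$ and internal
homomorphisms $\pi$ such that $|B\cap\sZ^r|=O(N)$ and
$\pi(B\cap\sZ^r)\in\cP$. Such pairs exist by (c); choose one with $r$
smallest possible. By the usual packing argument, $sB\cap\sZ^r$ is covered by
$(2s+1)^r$ lattice translates of $B\cap\sZ^r$, for every standard integer
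$s\ge1$.

Suppose that $sB$ contains a non-zero vector of $\ker\pi$. Write it as $mw$,
with $w$ primitive. Then $m=O(N)$, so $m\ne0$ in $\K$, and $\pi(w)=0$.
Project $B$ and the lattice along $w$. Every lattice point in the projection
of $B$ lifts to a lattice point of $(s+1)B$. The projection therefore gives
a pair of the same kind in dimension $r-1$, a contradiction.

By Minkowski's second theorem and Mahler's basis theorem (see
\cite[Chapter 3]{TV}), after a change of lattice basis there is a centered
coordinate box $B'$ with $B'\subset B\subset O(1)B'$. Replace $B$ by $B'$. A
side of finite length could be dropped, contradicting the minimality of $r$.
So all sides are infinite, and we can round them.
\end{proof}

By (a), every block of $\cP$ is covered by finitely many translates of $P$.
An additive map $\psi$ from $\K$ to a product of local fields will be called
\emph{regular} if on every translate of $P$ it is measurable and takes $\mu$
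to an absolutely continuous measure. By additivity, it suffices to check this
on $P$ itself.

\begin{claim}\label{m:field}
The elements $\alpha\in\K^\times$ with $\alpha\cP=\cP$, together with $0$,
form a field algebraic over $\Q$. If $F$ is a number field inside it, and $V$
is the product of the completions of $F$ at finitely many distinct places,
including the archimedean ones, then there is a regular $F$-linear map
$\K\to V$. If $r\ge2$, there is also a regular map $\K\to\R^2$.
\end{claim}

\begin{proof}
Let $\Lambda_\Q$ be the span of $\Lambda$ over the standard rationals. The
map $\pi$ extends to it injectively. Let $\cM$ be the $\Q$-algebra of
matrices $M/q$, where $q$ is a standard positive integer and $M$ has
hyperinteger entries $M_{ij}=O(N_i/N_j)$. These matrices preserve
$\Lambda_\Q$. As $M$ is conjugate to the matrix $(M_{ij}N_j/N_i)$ with finite
entries, the coefficients of its characteristic polynomial are finite
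hyperintegers. Hence every matrix in $\cM$ has its characteristic polynomial
in $\Q[x]$.

Say that $\alpha\in\K$ is \emph{represented} if $\pi M_\alpha=\alpha\pi$ on
$\Lambda_\Q$ for some $M_\alpha\in\cM$. The matrix $M_\alpha$ is unique, the
represented elements form a $\Q$-algebra, and $\alpha\mapsto M_\alpha$ is a
homomorphism. By the Cayley--Hamilton theorem, $\alpha$ is a root of the
characteristic polynomial of $M_\alpha$. So this algebra is a field algebraic
over $\Q$.

If $\alpha\ne0$ is represented, then for some standard $q\ge1$ the dilate
$q\alpha P$ is covered by finitely many translates of $P$. By (a), we get
$\alpha P\sim q\alpha P\sim P$.

Conversely, suppose that $\alpha\cP=\cP$, so that $\alpha P$ is covered by a
finite number $C$ of translates of $P$. Put $q:=C!$. For every lattice point
$x\in B/C$, two of the elements $j\alpha\pi(x)$ with $0\le j\le C$ lie in the
same translate. Hence $q\alpha\pi(x)=\pi(y(x))$ for a unique lattice point
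$y(x)\in2qB$. Let $e_1,\dots,e_r$ be the basis vectors. The map $y$ is
internal, and the injectivity of $\pi$ on $\Lambda$ gives
$y((j+1)e_i)=y(je_i)+y(e_i)$ for $0\le j\le N_i/C-1$. By internal induction,
$\lfloor N_i/C\rfloor\,y(e_i)\in2qB$. The matrix with columns $y(e_i)/q$
therefore lies in $\cM$, and it represents $\alpha$. This proves the first
assertion.

For every place $p$ of $\Q$, define $\rho_p\colon\Lambda_\Q\to\Q_p^r$ as
follows: $\rho_\infty(x):=(\st(x_i/N_i))_i$, and for a prime $p$ we let
$\rho_p(x)$ be the $p$-adic standard part of $x$. For $M\in\cM$ we have
$\rho_pM=M^{(p)}\rho_p$, where $M^{(\infty)}:=(\st(M_{ij}N_j/N_i))$, and
$M^{(p)}$ is the $p$-adic standard part of $M$ if $p$ is a prime. The maps
$M\mapsto M^{(p)}$ are homomorphisms preserving the characteristic
polynomial. They make $\Q_p^r$ a module over
$F\otimes\Q_p=\prod_{v\mid p}F_v$.

If $\alpha$ generates $F$, then its minimal polynomial divides the
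characteristic polynomial of $M_\alpha^{(p)}$. Hence every $F_v$ with
$v\mid p$ occurs as a direct summand of this module. Letting $p$ run over the
places below those defining $V$, we obtain a surjection
$\sigma\colon\prod_p\Q_p^r\to V$ which is $F\otimes\Q_p$-linear on each
factor.

Put $\rho:=(\rho_p)_p$. The map $\sigma\rho\pi^{-1}$ is $F$-linear on the
$F$-subspace $\pi(\Lambda_\Q)$ of $\K$. Extend it to an $F$-linear map
$\psi\colon\K\to V$. Since all $N_i$ are infinite, $\rho\pi^{-1}$ takes
$\mu|_P$ to a multiple of Haar measure on
$[-1,1]^r\times\prod_{p\ne\infty}\Z_p^r$. Preimages of null sets under
$\sigma$ are null, so $\psi$ is regular. For the last assertion, extend
$\Q$-linearly the first two coordinates of $\rho_\infty\pi^{-1}$.
\end{proof}

\begin{claim}\label{m:Phi}
Let $\psi$ be regular, and let $X_1,\dots,X_k$ be measurable sets, each
covered by countably many blocks of $\cP$. If $f_i$ is the density of the
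image of $\mu|_{X_i}$ under $\psi$, then
$\tau(X_1,\dots,X_k)\le\Phi(f_1,\dots,f_k)$.
\end{claim}

\begin{proof}
Applying $\psi$ to each coordinate takes the Loeb measure on the solutions to
a measure $\nu$ on the group $y_1+\dots+y_k=0$, of total mass
$\tau(X_1,\dots,X_k)$. Fix $i$, and use the $y_j$ with $j\ne i$ as
coordinates. By \eqref{e:trivial}, a product of Borel sets $C_j$ has
$\nu$-measure at most $\prod_{j\ne i}\int_{C_j}f_j$. By the monotone class
theorem, $\nu$ has a density, which is at most $\prod_{j\ne i}f_j(y_j)$
almost everywhere. This holds for every $i$.
\end{proof}

We can now construct the bodies. Let $\Gamma\le\K^\times$ be generated by the
$\lam_i$, and group the classes into $\Gamma$-orbits. Consider the orbit of
$\cP$. Let $H$ be the stabilizer of $\cP$ in $\Gamma$, and let $F:=\Q(H)$. As
$H$ is finitely generated, Claim \ref{m:field} shows that $F$ is a number
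field and that $\Gamma\cap F=H$. Let $V$ be the associated space, and let
$\psi\colon\K\to V$ be regular and $F$-linear.

For $t\in\Gamma$ put $X_t:=(tA)^\cP=tA^{t^{-1}\cP}$, and let $f_t$ be the
density of the image of $\mu|_{X_t}$ under $\psi$. For $h\in H$ we have
$X_{ht}=hX_t$, whence $f_{ht}(hx)=f_t(x)$. The parts of $A$ belonging to our
orbit have total measure $\sum_{t\in\Gamma/H}\int f_t$. By Claims
\ref{m:split} and \ref{m:Phi}, the contribution of the orbit to
$\tau(\lam_1A,\dots,\lam_kA)$ is
\begin{equation}\label{e:orbit}
  \sum_{t\in\Gamma/H}\tau(X_{\lam_1t},\dots,X_{\lam_kt})
      \le\sum_{t\in\Gamma/H}\Phi(f_{\lam_1t},\dots,f_{\lam_kt}).
\end{equation}
Identify $\Q(\bl)$ with its image under $\iota$, and apply Lemma
\ref{l:weights}. This gives one body for each of the at most countably many
orbits carrying a part of $A$ of positive measure. Since $\mu(A)=1$, these
bodies are as required.
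\end{proof}

\section{Proof of Theorem \ref{t:tori}}\label{s:tori}

For $e\in\Z^k$ write $\bl^e:=\prod_i\lam_i^{e_i}$. Those $e$ with
$\sum e_i=0$ for which $\bl^e$ is algebraic form a subgroup $L\le\Z^k$, and
$\Z^k/L$ is torsion-free. Hence
  $$ C(\bl):=\{\bl'\in(\C^\times)^k\colon
                         (\bl')^e=\bl^e\text{ for all }e\in L\} $$
is a translate of a subtorus. It is defined by finitely many equations over
$\overline\Q$, and so contains an algebraic point. There are only countably
many such sets, and they are invariant under multiplication by scalars.

\begin{lemma}\label{l:special}
If $\bl'\in C(\bl)$, then $\gamma(\bl')\ge\gamma(\bl)$.
\end{lemma}

\begin{proof}
Assume that $\lam_1=\lam_1'=1$. Let $E$ be an extremal body for $\bl$ over a
field $F$, and let $\Gamma',H',S',V'$ be associated with $\bl'$ and the same
field. The rule $\lam_i\mapsto\lam_i'$ defines a homomorphism
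$t\mapsto\bar t$ of $\Gamma$ onto $\Gamma'$ fixing all algebraic elements.
In particular, $H\subset H'$ and $S\subset S'$. Multiplying each $E_t$ by
$\prod_{v\in S'\setminus S}O_v$, which we give measure $1$, we can regard it
as a subset of $V'$. This affects neither $|E|$, nor $T(E)$, nor the
relations $E_{ht}=hE_t$ for $h\in H$.

For $s\in\Gamma'$ let
  $$ f_s:=\sum_{t\in\Gamma/H\colon\bar t\in sH'}1_{(s/\bar t)E_t}. $$
Each summand depends only on the coset $tH$. We have $f_{hs}(hx)=f_s(x)$ for
$h\in H'$, and $\sum_{s\in\Gamma'/H'}\int f_s=1$. The function $f_{\lam_i's}$
is the sum of the indicators of $(s/\bar t)E_{\lam_it}$ over the same range
of $t$. By \eqref{e:super},
  $$ \Phi(f_{\lam_1's},\dots,f_{\lam_k's})\ge
      \sum_{t\in\Gamma/H\colon\bar t\in sH'}T(E_{\lam_1t},\dots,E_{\lam_kt}). $$
Summing over $s\in\Gamma'/H'$ and using Lemma \ref{l:weights} and Theorem
\ref{t:main}, we get $\gamma(\bl')\ge T(E)=\gamma(\bl)$.
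\end{proof}

We also need the following compactness property.

\begin{lemma}\label{l:compact}
For any sequence $\bl^{(n)}\in(\C^\times)^k$ there is $\bl'\in(\C^\times)^k$
such that $\gamma(\bl')\ge\liminf\gamma(\bl^{(n)})$, and
$\bl^{(n)}\in C(\bl')$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Normalize the first coordinates to $1$. Choose sets $A_n$ with $|A_n|\ge n$
and $T_{\bl^{(n)}}(A_n)\ge(\gamma(\bl^{(n)})-1/n)|A_n|^{k-1}$. In Proposition
\ref{p:limit}, take $\iota$ to be the restriction of an embedding
$\overline\Q(\bl)\to\C$ fixing $\overline\Q$, and put $\bl':=\iota\bl$. The
proposition gives the required inequality. The finitely many equations
defining $C(\bl')$ have algebraic coefficients, so they are satisfied by
$\bl$, and therefore by $\bl^{(n)}$ for $\mathcal U$-almost all $n$.
\end{proof}

By Lemma \ref{l:special}, the set
$Z_\theta:=\{\bl\colon\gamma(\bl)\ge\theta\}$ is the union of the sets
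$C(\bl)$ with $\bl\in Z_\theta$. List these as $C_1,C_2,\dots$. If finitely
many of them do not suffice, choose
$\bl^{(n)}\in Z_\theta\setminus(C_1\cup\dots\cup C_n)$. By Lemma
\ref{l:compact}, some $C_j$ contains $\bl^{(n)}$ for infinitely many $n$. This
contradiction proves Theorem \ref{t:tori}.

\begin{proof}[Proof of Corollary \ref{c:spectrum}]
A strictly increasing sequence of values $\theta_n$ would give a strictly
decreasing sequence of Zariski closed sets $Z_{\theta_n}$, which is
impossible. If $\gamma(\bl^{(n)})\to\theta$, then the vector $\bl'$ of Lemma
\ref{l:compact} has $\gamma(\bl')\ge\theta$, while Lemma \ref{l:special}
gives $\gamma(\bl')\le\theta$.
\end{proof}

\section{Proof of Theorem \ref{t:golden}}\label{s:golden}

Let $\bl=(1,\pm1,-\lam)$, and let $E$ be an extremal body as in Theorem
\ref{t:main}. The group $\Gamma/H$ is cyclic. Its order $m$ is the least
positive integer with $\lam^m\in F$, or $\infty$ if there is none. Writing
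$x_j:=|E_{(-\lam)^j}|$ for $j$ modulo $m$, we get from \eqref{e:proj}
\begin{equation}\label{e:cycle}
  \gamma_\pm(\lam)=T(E)\le\sum_jg(x_j,x_{j+1}),\qquad\sum_jx_j=1.
\end{equation}
If $m\ge2$, then $T(E)\le\sum_jx_jx_{j+1}\le1/2$.

Suppose therefore that $m=1$. Then $F=\Q(\lam)$, the body is one set
$E\subset V$ of measure $1$, and $T(E)$ is the measure of the set of
solutions of $a\pm b=\lam c$ in $E$. The solutions with two of the variables
confined to sets of measures $x$ and $y$ have measure at most $xy$. We show
that $T(E)\le1/2$ unless $\lam$ is one of the twelve roots, considering three
cases.

\medskip
\paragraph{Case I: $\lam$ has degree at least $3$}
Then $\R^3$ is a direct factor of $V$, and \eqref{e:proj} gives
$T(E)\le15/32$.

\medskip
\paragraph{Case II: $\lam$ is not an algebraic integer}
Here we split the set by valuations, in the spirit of the parity argument of
\cite{LP}. There is a non-archimedean $v\in S$ with $e:=-\ord_v\lam\ge1$.
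Define the \emph{level} of $a\in V$ by $\ell(a):=-\ord_va_v$, and let $m_j$
be the measure of the part of $E$ of level $j$. Every solution satisfies
\begin{equation}\label{e:ultra}
  \ell(c)+e\le\max\{\ell(a),\ell(b)\},
                     \quad\text{with equality if }\ell(a)\ne\ell(b).
\end{equation}
Choose $J$ with $\sum_{j<J}m_j\le1/2$ and $\sum_{j>J}m_j\le1/2$. Let
$Z,Y,X,W$ be the parts of $E$ with levels in
  $$ (-\infty,J-e],\quad(J-e,J],\quad(J,J+e],\quad(J+e,\infty), $$
respectively, and let $z,y,x,w$ be their measures. By the choice of $J$,
\begin{equation}\label{e:median}
  x+w\le y+z\quad\text{and}\quad z\le x+y+w.
\end{equation}

Classify the solutions by $j:=\max\{\ell(a),\ell(b)\}$, using
\eqref{e:ultra}. If $j\le J$, then $a,b\in Y\cup Z$ and $c\in Z$. By
\eqref{e:proj}, these solutions contribute at most
$g(y+z,z)=yz+\frac34z^2$. If $J<j\le J+e$, then either $c\in Y$ and one of
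$a,b$ lies in $X$, or $c\in Z$ and both $a,b$ lie in $X$. These contribute at
most $2xy+g(x,z)$. The remaining solutions contribute at most
  $$ \sum_{j>J+e}(m_j^2+2m_jm_{j-e})\le w^2+2xw. $$
Adding up and subtracting $\frac12=\frac12(x+y+z+w)^2$, we obtain
  $$ T(E)-\tfrac12\le\big(\tfrac12z-x\big)_+^2-\tfrac12(y-x)^2-\tfrac12w^2
                                                        +w(x+w-y-z). $$
By \eqref{e:median}, the last term is non-positive, and
  $$ \big(\tfrac12z-x\big)_+^2\le\tfrac14(y-x+w)^2
                                   \le\tfrac12(y-x)^2+\tfrac12w^2. $$
Hence $T(E)\le1/2$.

\medskip
\paragraph{Case III: $\lam$ is an algebraic integer of degree at most $2$,
other than the twelve roots}
We first find an admissible $U$ on which multiplication by $\lam$ expands
volumes by a factor of at least $2$. If $\lam$ is rational or imaginary
quadratic, then it is not a unit, and we take the only archimedean factor. If
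$\lam$ is real quadratic with a conjugate of absolute value at least $2$, we
take the corresponding factor. Otherwise, the trace $t$ and the non-square
discriminant $\Delta\equiv t^2\pmod4$ of $\lam$ satisfy $|t|+\sqrt\Delta<4$.
This leaves $\pm\phi^{\pm1}$, which are excluded, and $\pm\sqrt2,\pm\sqrt3$,
for which we take $U=\R^2$.

By Lemma \ref{l:weights}, we can assume that the sections of $E$ parallel to
$U$ are centered balls. The projection to $U$ of the measure on $E$ is then a
probability measure $\nu$ with a radial, non-increasing density. Denote
$U$-components by primes, and let $B_s\subset U$ be the centered ball of
radius $s$.

If a solution has $\|b'\|\le\|a'\|$, then
$c'\in\lam^{-1}(a'+B_{\|a'\|})$. This ball has the origin on its boundary, so
it lies in a half-space bounded by a hyperplane through the origin. Its
volume is at most half that of $B_{\|a'\|}$. Among the subsets of the
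half-space of a given volume, the centered half-ball has the largest
$\nu$-measure. Therefore these solutions have measure at most
  $$ \int_U\tfrac12\,\nu(B_{\|a'\|})\,d\nu(a')=\tfrac14. $$
The same holds with $a$ and $b$ interchanged, and so $T(E)\le1/2$.

\medskip
It remains to treat the twelve roots. They are units, so for $F=\Q(\lam)$ the
space $V$ is $\R$, $\C$, or $\R^2$. By what we have seen, if the supremum of
$T(E)$ over the sets of measure $1$ in this space exceeds $1/2$, then it is
attained and equals $\gamma_\pm(\lam)$.

For the roots of unity, centered balls are invariant under $\lam$, and so are
optimal by \eqref{e:proj}. This gives the values $3/4$ and
$1-3\sqrt3/(4\pi)$.

Each of $\pm\phi^{\pm1}$ acts on $\R^2$ as $D$, up to signs and the order of
the coordinates. Applying Lemma \ref{l:weights} along both axes makes $E$
symmetric about both of them without decreasing $T(E)$, whatever the signs.
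The signs are thus immaterial, and the supremum is $\kappa$. By
\eqref{e:proj}, we have $\kappa\le1-3\sqrt3/(4\pi)<0.587$.

For the lower bound, take a disc. This shows that $\kappa$ is at least the
mean of $\omega(\|Dx\|)$ over the disc $\|x\|\le1$. For
$x=s(\cos t,\sin t)$ we have $\|Dx\|=s\,q(t)$, where
$q(t)=\frac{\sqrt5}2\,|1+5^{-1/2}e^{2it}|$. The means of $s$ and $s^3$ are
$2/3$ and $2/5$. By Parseval's identity, the mean of $q^\alpha$ is
$(\sqrt5/2)^\alpha\sum_{j\ge0}\binom{\alpha/2}j^25^{-j}$. For $\alpha=1$ this
is at most $\frac{\sqrt5}2(1+\frac1{20}+\frac1{1280})<1.175$, and for
$\alpha=3$ it is at least $(\frac{\sqrt5}2)^3(1+\frac9{20})>2.026$. By
\eqref{e:omega},
  $$ \kappa>1-\frac{4\cdot1.175}{3\pi}+\frac{2.026}{30\pi}>0.522. $$
Theorem \ref{t:golden} is proved.

\begin{proof}[Proof of Corollary \ref{c:uniform}]
Suppose that for some $\eps$ there are counterexamples with $\delta\to0$.
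Passing to a subsequence, we can assume that the sign is fixed, and that the
fields are all finite or all equal to $\C$. The resulting element
$\lam\in\K^\times$ is not a root of any of the six polynomials, and hence
neither is $\iota\lam$. Proposition \ref{p:limit} gives
$\gamma_\pm(\iota\lam)\ge1/2+\eps$, contradicting Theorem \ref{t:golden}.
\end{proof}

\section{Proof of Theorem \ref{t:fifth}}\label{s:fifth}

For the lower bound, noted in \cite{A} for integer $\lam$, let $X$ and $Y$ be
centered blocks of $\frac35n+O(1)$ and $\frac25n+O(1)$ consecutive integers.
The set $X\cup\lam^{-1}Y$ has at most $n+O(1)$ elements. It contains
$(\frac15+o(1))n^2$ solutions with $a,b\in X$ and $c\in\lam^{-1}Y$, since
$g(\frac35,\frac25)=\frac15$.

Suppose now that $\gamma_\pm(\lam)>1/5$, and keep the notation of
\eqref{e:cycle}. By Lemma \ref{l:chain},
\begin{equation}\label{e:m3}
  m\le3.
\end{equation}
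In particular, $\lam$ is algebraic, of degree at most $md$, where
$d:=[F:\Q]$.

The sharp Young inequality \cite{Be}, with all exponents equal to $3/2$,
states for subsets of $\R^d$ that
$T(X_1,X_2,X_3)\le(3/4)^{d/2}(|X_1||X_2||X_3|)^{2/3}$. Combining it with
\eqref{e:proj} and the inequality $x^{4/3}z^{2/3}\le(x^2+2xz)/3$, we get
  $$ \frac15<T(E)\le\Big(\frac34\Big)^{d/2}\,\sum_j\frac{x_j^2+2x_jx_{j+1}}3
                                \le\frac1m\Big(\frac34\Big)^{d/2}, $$
the last step being immediate for each of $m=1,2,3$. For these values of $m$
we obtain $d\le11$, $d\le6$, and $d\le3$, respectively. Thus $md\le12$, which
proves (i).

A sequence of pairwise distinct $\lam_n\in\C^\times$ defines an element
$\lam\in\K$ which is transcendental over $\Q$. By Proposition \ref{p:limit}
and (i), such a sequence cannot satisfy $\gamma_\pm(\lam_n)\ge1/5+\eps$ for
all $n$. This proves the first finiteness assertion.

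To prove (ii), suppose that the $\lam_n$ are pairwise distinct, with
$\lam_n^2,\lam_n^3\notin\Q$ and $\gamma_\pm(\lam_n)>1/5$. By \eqref{e:m3},
the extremal body for $\lam_n$ is over a field of degree $d\ge2$. Lemma
\ref{l:lower} then provides a set $A_n$ with $|A_n|\ge n$ which contains more
than $|A_n|^2/5$ solutions, and has at most $|A_n|/n$ elements in any
arithmetic progression.

Apply the proof of Proposition \ref{p:limit} to these sets. As $\lam\in\K$ is
transcendental, Claim \ref{m:field} shows that $\Gamma/H$ is infinite cyclic
for every orbit. Put $x_j:=\mu(X_{(-\lam)^j})$. By \eqref{e:orbit},
\eqref{e:sym}, \eqref{e:proj}, and Lemma \ref{l:chain}, the orbit contributes
at most
  $$ \sum_jg(x_j,x_{j+1})\le\frac15\Big(\sum_jx_j\Big)^2. $$
The contributions of all orbits add up to at least $1/5$. So one orbit carries
all of $A$, up to a null set, and equality holds in Lemma \ref{l:chain}. Only
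one term on the left of \eqref{e:orbit} is then non-zero, and we have
  $$ \tau(X_t,\pm X_t,X_{-\lam t})\ge\tfrac15,\qquad
              \mu(X_t)=\tfrac35,\qquad\mu(X_{-\lam t})=\tfrac25 $$
for some $t$.

If the class in question had $r=1$ in Claim \ref{m:coord}, then an internal
arithmetic progression would contain $\gg N$ elements of $A$, contrary to the
choice of the $A_n$. Hence $r\ge2$, and there is a regular map to $\R^2$. By
Claim \ref{m:Phi} and Lemma \ref{l:balls}, our term is at most
$T(B_1,B_1,B_2)$, where $B_1$ and $B_2$ are centered discs of areas $3/5$ and
$2/5$. However, \eqref{e:omega} gives
  $$ T(B_1,B_1,B_2)\le\frac35\cdot\frac25\,
                        \bigg(1-\frac13\sqrt{\frac23}\,\bigg)<0.18. $$
This contradiction proves (ii), and with it Theorem \ref{t:fifth}.

\medskip
We finally check that both restrictions in (ii) are needed. If $\lam\in\Q$,
then the two parts of the set $X\cup\lam^{-1}Y$ above share $\gg n$ elements.
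If $\lam\notin\Q$ but $\lam^2\in\Q$, then this set has $\gg n^2$ further
solutions, with $a,b\in\lam^{-1}Y$ and $c\in X$. In both cases
$\gamma_\pm(\lam)>1/5$.

Now let $\lam^3=1/q$, where the positive integer $q$ is not a cube. Take
$X\cup\lam^{-1}Y\cup\lam^{-2}Z$, where $X,Y,Z$ are centered blocks of
consecutive integers of relative sizes $\frac35-\delta,\frac25,\delta$. For
small $\delta>0$ we have $q(Z\pm Z)\subset X$, and so
  $$ \gamma_\pm(\lam)\ge g\big(\tfrac35-\delta,\tfrac25\big)
       +g\big(\tfrac25,\delta\big)+\delta^2=\tfrac15+\tfrac34\delta^2. $$

\end{document}
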